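\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\Oe}{O(\sqrt{\eps}\,)}
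\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Widom-Rowlinson model:\\
A short proof of the moderate deviation bounds\\ for the critical droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Den Hollander, Jansen, Koteck\'y and Pulvirenti bounded, on the scale $\beta^{1/3}$, the correction to the free energy of the critical droplet in the planar Widom-Rowlinson model at inverse temperature $\beta\to\infty$. We give a short self-contained proof of their theorem, with the same constants and the same range of parameters. The energy of a droplet is an explicit function of the length and the isoperimetric deficit of its contour. Hurwitz's Fourier formula for the deficit makes the arcs of the contour decouple once finitely many Fourier coefficients have been fixed, and the upper bound reduces to a geometric series. The lower bound follows from Markov's inequality.
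\end{abstract}

\medskip\noindent
{\it AMS} 2010 {\it subject classifications.} 60D05, 60F10, 60K35; 82B21, 82B24.


\section{Model, result and background}


\subsection{Introduction}

The Widom-Rowlinson model \cite{WR} is a continuum gas of unit disks that gain energy by overlapping. It has a vapour-liquid phase transition (Ruelle~\cite{Ru}, Chayes, Chayes and Koteck\'y~\cite{CCK}). The barrier between a supersaturated vapour and the liquid is formed by the \emph{critical droplet}, which at low temperature is nearly a disk. Its free energy is of order $\beta$. The main theorem of den Hollander, Jansen, Koteck\'y and Pulvirenti~\cite{HJKP} bounds the next term, which is of order $\beta^{1/3}$ and is due to the roughness of the surface. The purpose of this paper is to prove that theorem by a much shorter route. No result of \cite{HJKP} is used.

Section~\ref{ss:model} fixes the notation. Section~\ref{ss:result} states the theorem and relates our proof to earlier work. Section~\ref{ss:outline} describes how the proof is arranged.


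\subsection{The model and its critical droplet}
\label{ss:model}

Let $\T=\R^2/(L\Z)^2$ with $L>4$, and let $\Gamma$ be the set of finite subsets of $\T$. Write $|\cdot|$ for area, $B_a(x)$ for the closed disk with radius $a$ and centre $x$, and $B_a=B_a(0)$. The \emph{halo} of a compact set $F$ is $h(F)=F+B_1$, and the halo volume of $\gamma\in\Gamma$ is $V(\gamma)=|h(\gamma)|$. Fix $\kappa>1$. For $\beta>0$ and measurable $\mathcal A\subset\Gamma$, put
\begin{equation}
\label{lambda}
\lambda(\mathcal A)=\sum_{N\ge0}\frac{(\kappa\beta)^N}{N!}\int_{\T^N}
\mathbf 1_{\mathcal A}(\{x_1,\dots,x_N\})\,\dd x_1\cdots\dd x_N,
\qquad
Z(\mathcal A)=\int_{\mathcal A}\e^{-\beta V}\,\dd\lambda .
\end{equation}
Then $\mu_\beta=Z(\cdot)/Z(\Gamma)$ is the \emph{Gibbs measure} at inverse temperature $\beta$ and activity $\kappa\beta\e^{-\pi\beta}$, which is $\kappa$ times the activity at coexistence. We will use repeatedly that
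\begin{equation}
\label{void}
\lambda(\{\gamma\colon\,\gamma\subset F\})=\e^{\kappa\beta|F|}.
\end{equation}

The \emph{critical radius} $R$, the radius $r$ of the disk whose halo is $B_R$, and the leading-order free energy $\Phi$ of the critical droplet are
\begin{equation}
R=\frac{\kappa}{\kappa-1},\qquad r=R-1=\frac1{\kappa-1},\qquad
\Phi=\pi R^2-\kappa\pi r^2=\pi R .
\end{equation}
Note that $\kappa=1+1/r$. As in \cite{HJKP}, where $R$ is called $R_{\mathrm c}$, we assume throughout that
\begin{equation}
\label{range}
R<\frac L\pi+\frac12 .
\end{equation}
Since $L>4$, this implies $R<0.45\,L$, so $B_R$ fits in the torus.


\subsection{Main theorem: moderate deviations}
\label{ss:result}

Put $I(B_R)=\Phi+(\kappa-1)|\T|$ and $G_\kappa=\kappa^{2/3}/(\kappa-1)$, and define $\tau^*$ by
\begin{equation}
\label{tau}
\int_0^\infty\sqrt{2\pi u}\,\exp\Bigl(-\tau^*u-\frac{u^3}{24}\Bigr)\dd u=1 .
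\end{equation}
The integral is strictly decreasing in $\tau^*$ and equals $4\pi/\sqrt3$ at $0$, so $\tau^*>0$. For $C>0$, let
\begin{equation}
\cV=\{\gamma\in\Gamma\colon\,|V(\gamma)-\pi R^2|\le\delta\},\qquad \delta=C\beta^{-2/3}.
\end{equation}

\begin{theorem}[Moderate deviation bounds, \cite{HJKP}]
\label{thm:main}
For every $C>0$,
\begin{equation}
\label{UB}
\limsup_{\beta\to\infty}\frac1{\beta^{1/3}}\log\bigl\{\e^{\beta I(B_R)}\mu_\beta(\cV)\bigr\}\le2\pi G_\kappa\tau^*,
\end{equation}
and for every sufficiently large $C$,
\begin{equation}
\label{LB}
\liminf_{\beta\to\infty}\frac1{\beta^{1/3}}\log\bigl\{\e^{\beta I(B_R)}\mu_\beta(\cV)\bigr\}\ge0 .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the original proof]
The only earlier proof we know of is the one in \cite{HJKP}. From it we keep the first steps of the upper bound: restrict to nearly circular droplets, integrate out the interior particles, and apply the Steiner formula. The per-arc weight in \eqref{tau} was also found there.

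After these steps, \cite{HJKP} expands the energy in polar coordinates and represents the radii by a Brownian bridge observed along a renewal process. Dilations and translations of the droplet make the resulting Gaussian integrals diverge. Removing these divergences and controlling the errors requires a priori estimates, a notion of centre, Fredholm determinants and renewal theory. Here all of this is replaced by Proposition~\ref{prop:decouple}, which works with arc length and tangent direction and needs no centre. The lower bound no longer involves boundary points, and a compactness argument replaces the quantitative stability of the minimisers. We do not address the exact constant conjectured in \cite{HJKP}.
\end{remark}

\begin{remark}[Broader context]
Several classical ideas enter the proof.
\begin{itemize}
\item[(a)] The Fourier formula \eqref{hurwitz} is due to Hurwitz~\cite{Hu}. Fourier expansions are a standard route to isoperimetric stability, see Fuglede~\cite{Fu}. Summing over a small family of coarse approximations to a contour is familiar from the Wulff construction of Dobrushin, Koteck\'y and Shlosman~\cite{DKS}.
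\item[(b)] Lemma~\ref{lem:local} is a bare-hands version of the large deviation upper bound for dense Boolean models, see Schreiber~\cite{Sc} and \cite{HJKP}. The first-moment computation in the lower bound is the one that R\'enyi and Sulanke~\cite{RS} made for random convex hulls, with lenses in place of caps.
\item[(c)] Appendix~\ref{app} uses Steiner symmetrisation and the slicing argument behind Bonnesen's refinement of the Brunn-Minkowski inequality, see B\"or\"oczky and Serra~\cite{BS}.
\end{itemize}
\end{remark}


\subsection{Outline}
\label{ss:outline}

Section~\ref{sec:shape} computes the normalisation and shows that only nearly circular droplets count. Section~\ref{sec:heur} explains informally where $\tau^*$ comes from. Section~\ref{sec:geom} bounds the weight of the nearly circular droplets by an integral over contours. Section~\ref{sec:proof} estimates this integral and proves Theorem~\ref{thm:main}. Appendix~\ref{app} proves the isoperimetric inequality on the torus in the whole range \eqref{range}.


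\section{Shape of the droplet}
\label{sec:shape}

Section~\ref{ss:norm} treats the partition function (Lemma~\ref{lem:norm}). Section~\ref{ss:local} states an isoperimetric inequality (Lemma~\ref{lem:iso}) and uses it to discard configurations that are far from a disk (Lemma~\ref{lem:local}).


\subsection{The partition function}
\label{ss:norm}

\begin{lemma}[Normalisation]
\label{lem:norm}
As $\beta\to\infty$, $Z(\Gamma)=[1+o(1)]\,\e^{(\kappa-1)\beta|\T|}$. Consequently,
\begin{equation}
\label{reduce}
\e^{\beta I(B_R)}\mu_\beta(\cV)=[1+o(1)]\,\e^{\beta\Phi}Z(\cV).
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from $V\le|\T|$ and \eqref{void}. For the upper bound, tile $\T$ by $M$ squares of area $a$ and diameter at most $1$. A square that contains a particle lies in the halo. Hence
\[
Z(\Gamma)\le\bigl(1+\e^{-\beta a}\e^{\kappa\beta a}\bigr)^M
=\e^{(\kappa-1)\beta|\T|}\bigl(1+\e^{-(\kappa-1)\beta a}\bigr)^M. \qedhere
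\]
\end{proof}


\subsection{Reduction to nearly circular droplets}
\label{ss:local}

Besides the planar isoperimetric inequality, we quote two textbook facts.
\begin{itemize}
\item[(F1)] \emph{Brunn-Minkowski inequality} (Burago and Zalgaller~\cite[Section 8]{BZ}). If $F\subset\R^2$ is compact and $|F|\ge\pi r^2$, then $|F+B_1|\ge\pi(r+1)^2$, with equality only if $F$ is a disk of radius $r$.
\item[(F2)] \emph{Coarea formula} (Federer~\cite[Section 3.2]{Fe}). The distance $d$ to a non-empty compact set satisfies $|\nabla d|=1$ almost everywhere on $\{d>0\}$. Therefore $\{d=1\}$ has zero area, and
$|A\cap\{0<d<1\}|=\int_0^1\mathrm{length}(A\cap\{d=s\})\,\dd s$ for every Borel set $A$.
\end{itemize}
Under \eqref{range}, fact (F1) remains true on the torus. This is proved in Appendix~\ref{app}, in the following form.

\begin{lemma}[Isoperimetry on the torus]
\label{lem:iso}
If $F\subset\T$ is compact, $|F|\ge\pi r^2$ and $|h(F)|\le\pi R^2$, then $F$ is a disk of radius $r$.
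\end{lemma}

Let $\dH$ be the Hausdorff distance, and put $\cD_\eps(x)=\{\gamma\in\Gamma\colon\,\dH(\gamma,B_r(x))\le\eps\}$.

\begin{lemma}[Localisation]
\label{lem:local}
For every $\eps>0$ there is an $M_\eps<\infty$ such that, for large $\beta$,
\begin{equation}
Z(\cV)\le M_\eps\,Z(\cV\cap\cD_\eps(0))+\e^{-\beta\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cD$ be the union of the sets $\cD_\eps(x)$ as $x$ runs through an $\frac\eps2$-net of $\T$ with $M_\eps$ points. By translation invariance it suffices to show that $Z(\cV\setminus\cD)\le\e^{-\beta\Phi}$. We claim that, for some $\sigma>0$,
\begin{equation}
\label{gap}
\gamma\notin\cD,\quad V(\gamma)\le\pi R^2+\sigma\quad\Longrightarrow\quad|\gamma+B_\sigma|\le\pi r^2-\sigma .
\end{equation}
If not, take a counterexample $\gamma_k$ for each $\sigma=1/k$. Along a subsequence, $\gamma_k$ converges in $\dH$ to a compact set $F$. Every neighbourhood of $F$ eventually contains $\gamma_k+B_{1/k}$, so $|F|\ge\pi r^2$. Every point at distance less than $1$ from $F$ eventually lies in $h(\gamma_k)$, so $|h(F)|\le\pi R^2$ by Fatou's lemma and (F2). By Lemma~\ref{lem:iso}, $F$ is a disk of radius $r$. But then $\gamma_k\in\cD$ eventually, a contradiction.

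Tile $\T$ by $M$ squares of diameter at most $\sigma$. For large $\beta$ and $\gamma\in\cV\setminus\cD$, the squares that meet $\gamma$ have total area at most $\pi r^2-\sigma$, by \eqref{gap}. Summing \eqref{void} over the possible unions of squares, we get
\[
Z(\cV\setminus\cD)\le2^M\,\e^{\kappa\beta(\pi r^2-\sigma)}\,\e^{-\beta(\pi R^2-\delta)}
=2^M\,\e^{-\beta(\Phi+\kappa\sigma-\delta)},
\]
which is at most $\e^{-\beta\Phi}$ for large $\beta$.
\end{proof}


\section{Intermezzo: heuristics for the constant}
\label{sec:heur}

This section is motivation only, and nothing in it is used later.

The particles of a droplet are enclosed by a contour of length about $2\pi r$, made of unit-radius arcs that bend \emph{inwards}. The excess energy of the droplet is about $1/r$ times the isoperimetric deficit of this contour. That in turn is about $\frac12\int\psi^2\,\dd s$, where $\psi$ is the angle between the tangent of the contour and a smoothed version of this tangent. Along an arc the true tangent turns at rate $-1$ and the smoothed one at rate $1/r$, so $\psi$ has slope $-\kappa$. An arc of length $\varphi$, with angle $\psi$ at its midpoint, therefore costs
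\begin{equation}
\label{Wheur}
\frac12\int_{-\varphi/2}^{\varphi/2}(\psi-\kappa s)^2\,\dd s=\frac{\varphi\psi^2}2+\frac{\kappa^2\varphi^3}{24}.
\end{equation}
Its endpoint is a particle, with a priori weight $\kappa\beta\,\varphi\,\dd\varphi\,\dd\psi$. Integrating out $\psi$ and putting $u=(\kappa^2\beta)^{1/3}\varphi$ leaves the weight $\sqrt{2\pi u}\,\e^{-u^3/24}\,\dd u$ per arc. The total weight of chains of such arcs grows at exponential rate $\tau^*$ in their length, and in these units the contour has length $2\pi G_\kappa\beta^{1/3}$.


\section{Stochastic geometry: from droplets to contours}
\label{sec:geom}

Section~\ref{ss:contour} attaches a contour to each configuration in $\cD_\eps(0)$ (Lemma~\ref{lem:contour}). Section~\ref{ss:integral} integrates out all other particles (Corollary~\ref{cor:integral}).

From now on $\eps$ is small. In particular $R+\eps<L/2$, so we may work in the plane, which we identify with $\CC$. We write $u\cdot v$ for the Euclidean scalar product and $u\times v=\im(\bar uv)$. All error terms are uniform in the configuration.


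\subsection{The contour of a droplet}
\label{ss:contour}

\begin{definition}[Contour]
Let $\z=(z_1,\dots,z_n)$ and $z_{n+1}=z_1$, with $0<|z_{j+1}-z_j|<2$ for all $j$. Join $z_j$ to $z_{j+1}$ by the unique unit-radius arc of length $\varphi_j<\pi$ that bends clockwise. The resulting closed curve is the \emph{contour} of $\z$. Its length is $\ell=\sum_j\varphi_j$, and $x(s)$, $0\le s\le\ell$, is its parametrisation by arc length with $x(0)=z_1$. If it is a Jordan curve, then $K=K(\z)$ denotes the compact region that it bounds.
\end{definition}

\begin{lemma}[Contour of a nearly circular droplet]
\label{lem:contour}
Let $\eps$ be small enough. Every $\gamma\in\cD_\eps(0)$ contains distinct points $z_1,\dots,z_n$ whose contour is a positively oriented Jordan curve with
\begin{equation}
\label{steiner}
\gamma\subset K,\qquad V(\gamma)=|K|+\ell+\pi,
\end{equation}
and, for some $\omega\in\CC$ with $|\omega|=1$,
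\begin{equation}
\label{round}
\ell=2\pi r+\Oe,\qquad x'(s)=\omega\,\e^{\ii s/r}+\Oe .
\end{equation}
\end{lemma}

\begin{proof}
There are three steps.

\medskip\noindent
{\bf 1. The boundary of the halo.}
We have $\gamma\subset B_{r+\eps}$. The function $\dist(\cdot,\gamma)$ is less than $1$ in the interior of $B_{R-\eps}$ and greater than $1$ outside $B_{R+\eps}$. Outside $B_{r+\eps}$ it increases strictly along rays from $0$. So the compact set $\Sigma=\{\dist(\cdot,\gamma)=1\}$ meets each ray exactly once, and is a Jordan curve that bounds $h(\gamma)$. If $y\in\Sigma$, $z\in\gamma$ and $|y-z|=1$, then $(y-z)\cdot y/|y|\ge|y|-|z|\ge1-2\eps$. Hence
\begin{equation}
\label{radial}
y-z=y/R+\Oe=z/r+\Oe .
\end{equation}

Thus $\Sigma\cap\partial B_1(z)$ lies in an arc $A$ of $\partial B_1(z)$ of length $\Oe$ on which \eqref{radial} holds. We claim that it is connected. Otherwise some point of $A$ between two points of $\Sigma$ lies in the interior of $B_1(z')$ for some $z'\in\gamma$. This open disk misses $\Sigma$, so both intersection points $y,y'$ of $\partial B_1(z)$ and $\partial B_1(z')$ lie in $A$. Then $z'=y+y'-z=(1+2/r)z+\Oe$ has modulus $r+2+\Oe$, which is impossible.

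It follows that $\Sigma$, traversed anticlockwise, consists of arcs with \emph{distinct} centres $z_1,\dots,z_n\in\gamma$. Let $v_j$ be the corner at which the $j$-th arc ends and the next one begins.

\medskip\noindent
{\bf 2. The contour.}
Move a unit segment $[x,y]$ once around the droplet, alternating two moves:
\begin{itemize}
\item[(i)] $x$ rests at $z_j$, while $y$ runs through the $j$-th arc of $\Sigma$;
\item[(ii)] $y$ rests at $v_j$, while $x$ runs from $z_j$ to $z_{j+1}$ along the shorter arc of $\partial B_1(v_j)$.
\end{itemize}
By \eqref{radial}, the unit vector $\nu=y-x$ satisfies
\begin{equation}
\label{nu}
\nu=y/R+\Oe=x/r+\Oe
\end{equation}
at all times. So $x$ and $\nu$ wind once around $0$, as $y$ does.

On leaving $v_j$, the point $y$ moves in the direction $\ii(v_j-z_{j+1})$ and does not enter the interior of $B_1(z_j)$. Hence $\ii(v_j-z_{j+1})\cdot(v_j-z_j)\ge0$, which says that $\nu$ turns clockwise in move (ii). Therefore $x$ traces the contour of $\z$, and $x'(s)=\ii\nu$. By \eqref{nu},
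\[
(\arg x)'=\im(x'/x)=1/r+\Oe>0 .
\]
Since $\arg x$ increases by $2\pi$ in total, the contour is a positively oriented Jordan curve, $K$ is star-shaped, and \eqref{round} holds with $\omega=\ii z_1/|z_1|$.

\medskip\noindent
{\bf 3. Proof of \eqref{steiner}.}
A point of $B_{r+\eps}\setminus K$ has the form $x+tx/|x|$, with $0<t=\Oe$ and $x$ on the contour, say on $\partial B_1(v_j)$. Its squared distance to $v_j$ is $1-2t\,\nu\cdot x/|x|+t^2$, which is less than $1$ by \eqref{nu}. Since $\dist(v_j,\gamma)=1$, the point is not in $\gamma$. So $\gamma\subset K$. Finally, Green's formula with $y=x+\nu$ and an integration by parts give
\[
V(\gamma)=\frac12\oint y\times\dd y
=\frac12\oint x\times\dd x+\oint\nu\times\dd x+\frac12\oint\nu\times\dd\nu=|K|+\ell+\pi. \qedhere
\]
\end{proof}


\subsection{Integration over the interior}
\label{ss:integral}

Let $\cO_n$ be the set of $n$-tuples $\z$ that the above construction produces from configurations in $\cV\cap\cD_\eps(0)$. It is a countable union of projections of Borel sets, and so is Lebesgue measurable. By \eqref{steiner}, the halo volume is a function of $\z$, which we write as $V(\z)$. Define the \emph{energy} of $\z$ by
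\begin{equation}
\cH(\z)=V(\z)-\kappa|K(\z)|-\Phi .
\end{equation}

\begin{corollary}[Surface integral]
\label{cor:integral}
For $\eps$ small enough,
\begin{equation}
\label{surface}
\e^{\beta\Phi}Z(\cV\cap\cD_\eps(0))\le\sum_{n\ge1}(\kappa\beta)^n\int_{\cO_n}\e^{-\beta\cH(\z)}\,\dd\z .
\end{equation}
\end{corollary}

\begin{proof}
In the $N$-th term of \eqref{lambda} there are $N!/(N-n)!$ ways to choose the labels of $z_1,\dots,z_n$. The other $N-n$ particles lie in $K(\z)$. Integrating over them and summing over $N$ gives at most $\e^{\kappa\beta|K(\z)|}$.
\end{proof}


\section{Asymptotics of the surface integral: proof of the main theorem}
\label{sec:proof}

Section~\ref{ss:decouple} bounds the energy from below by a sum over arcs (Proposition~\ref{prop:decouple}). Section~\ref{ss:final} proves Theorem~\ref{thm:main}.


\subsection{Decoupling of the arcs}
\label{ss:decouple}

The midpoint of the $j$-th arc of a contour has parameter $s_j=\varphi_1+\dots+\varphi_{j-1}+\frac12\varphi_j$. Given a continuous function $g\colon\R\to\CC$, define $\psi_j\in(-\pi,\pi]$ by
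\begin{equation}
\label{psi}
\psi_j\equiv\arg(z_{j+1}-z_j)-\arg g(s_j)\pmod{2\pi},
\end{equation}
with the convention $\arg0=0$. Put
\begin{equation}
W(\varphi,\psi)=\frac{\varphi\psi^2}2+\frac{\kappa^2\varphi^3}{24}.
\end{equation}

\begin{proposition}[Lower bound on the energy]
\label{prop:decouple}
Let $\eta\in(0,1)$. There are $\eps>0$ and $c<\infty$, and for each large $\beta$ a family $\cG_\beta$ of at most $\beta^c$ continuous functions, with the following property. For all $n$ and all $\z\in\cO_n$ we have $\ell\le2\pi r+\eta$, and there is a $g\in\cG_\beta$ for which
\begin{equation}
\label{decouple}
\cH(\z)\ge(1-\eta)\sum_{j=1}^nW(\varphi_j,\psi_j)-\frac c\beta .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $m\ge2/\eta$. Implied constants may depend on $\kappa$, $C$ and $m$, but not on $\eps$, $\beta$, $n$ or $\z$. Take $\beta$ so large that $\delta$ and $1/\beta$ are at most $\sqrt\eps$. There are four steps.

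\medskip\noindent
{\bf 1. Hurwitz's formula.}
Write $\ell=2\pi\rho$, so that $\rho=r+\Oe$, and let $D=\pi\rho^2-|K|$ be the isoperimetric deficit. Expand the unit tangent in $L^2(0,\ell)$ as
\[
x'(s)=\sum_{k\ne0}a_k\,\e^{\ii ks/\rho},\qquad\sum_{k\neq0}|a_k|^2=1 .
\]
For $k\neq0$, the $k$-th Fourier coefficient of $x$ is $\rho a_k/(\ii k)$. Parseval's identity therefore gives $|K|=\frac12\oint x\times\dd x=\pi\rho^2\sum_{k\ne0}|a_k|^2/k$, that is,
\begin{equation}
\label{hurwitz}
D=\pi\rho^2\sum_{k\ne0}\Bigl(1-\frac1k\Bigr)|a_k|^2 .
\end{equation}
All terms are non-negative. Dropping those with $1\le k\le m$, we get
\begin{equation}
\label{Dlow}
D\ge\Bigl(1-\frac1m\Bigr)\frac\rho2\int_0^\ell|x'-g_0|^2\,\dd s,
\qquad g_0(s)=\sum_{k=1}^ma_k\,\e^{\ii ks/\rho}.
\end{equation}

\medskip\noindent
{\bf 2. Energy and deficit.}
By \eqref{steiner}, $\kappa=1+1/r$ and $\Phi=\pi(r+1)$, we have the exact identities
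\begin{equation}
V(\z)-\pi R^2=\pi(\rho-r)(\rho+r+2)-D,\qquad r\,\cH(\z)=D-\pi(\rho-r)^2 .
\end{equation}
Since $|V(\z)-\pi R^2|\le\delta$, the first identity gives both $D=\Oe$ and $2\pi|\rho-r|\le D+\delta$. Hence $\pi(\rho-r)^2\le D^2+\delta^2$, and the second identity gives
\begin{equation}
\label{HD}
r\,\cH(\z)\ge[1-\Oe]\,D-\delta^2 .
\end{equation}

\medskip\noindent
{\bf 3. Rounding the low modes.}
Let $g$ be obtained from $g_0$ by rounding $\rho$, and the real and imaginary parts of $a_1,\dots,a_m$, to multiples of $1/\beta$. These $2m+1$ numbers are bounded, so $g$ belongs to a fixed family $\cG_\beta$ of $O(\beta^{2m+1})$ functions. On $[0,\ell]$ we have $g=g_0+O(1/\beta)$. Since also $\delta^2=O(1/\beta)$, \eqref{Dlow} and \eqref{HD} yield
\begin{equation}
\label{Hg}
\cH(\z)\ge\Bigl[1-\frac1m-\Oe\Bigr]\,\frac12\int_0^\ell|x'-g|^2\,\dd s-O(1/\beta).
\end{equation}
By \eqref{round}, $a_1=\omega+\Oe$ and $a_k=\Oe$ for $2\le k\le m$. Therefore, on $[0,\ell]$,
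\begin{equation}
\label{gsmooth}
g=x'+\Oe,\qquad g'/g=\ii/r+\Oe .
\end{equation}

\medskip\noindent
{\bf 4. The cost of one arc.}
Let $\psi(s)$ be the principal argument of $x'(s)/g(s)$. By \eqref{gsmooth}, $\psi=\Oe$. The unit vector $x'$ is at distance $|\sin\psi|$ from the line $\R g$, so
\begin{equation}
\label{sin}
|x'-g|\ge|\sin\psi|\ge[1-\Oe]\,|\psi| .
\end{equation}
The chord of a circular arc is parallel to the tangent at its midpoint, so $\psi(s_j)=\psi_j$. Inside each arc $x''=-\ii x'$, and \eqref{gsmooth} gives $\psi'=-1-1/r+\Oe=-\kappa+\Oe$. Hence
\[
\psi(s_j+s)=\psi_j-\kappa s+\Oe\,s,\qquad|s|<\varphi_j/2 .
\]
In $L^2(-\varphi_j/2,\varphi_j/2)$ the functions $\psi_j$ and $\kappa s$ are orthogonal. So $\psi_j-\kappa s$ has squared norm $2W(\varphi_j,\psi_j)$, and its norm is at least that of $\kappa s$. By the triangle inequality, the error term changes this norm by a factor $1+\Oe$ only:
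\begin{equation}
\label{arc}
\frac12\int_{-\varphi_j/2}^{\varphi_j/2}\psi(s_j+s)^2\,\dd s\ge[1-\Oe]\,W(\varphi_j,\psi_j).
\end{equation}
Insert \eqref{sin} and \eqref{arc} into \eqref{Hg}. For $\eps$ small enough this gives \eqref{decouple}, and \eqref{round} gives $\ell\le2\pi r+\eta$.
\end{proof}


\subsection{Proof of the two bounds}
\label{ss:final}

By \eqref{reduce}, it suffices to prove \eqref{UB} and \eqref{LB} with $\e^{\beta\Phi}Z(\cV)$ inside the logarithm.

\paragraph{Upper bound.}

\begin{proof}
Fix $\tau>\tau^*$. By \eqref{tau} and dominated convergence, for all small $\eta>0$,
\begin{equation}
q=\frac1{\sqrt{1-\eta}}\int_0^\infty\sqrt{2\pi u}\,\exp\Bigl(-\tau u-(1-\eta)\frac{u^3}{24}\Bigr)\dd u<1 .
\end{equation}
Take $\eps$, $c$ and $\cG_\beta$ from Proposition~\ref{prop:decouple}, and put $\Lambda=(\kappa^2\beta)^{1/3}$. Drop the term $j=n$ from \eqref{decouple} and use $\sum_{j<n}\varphi_j\le2\pi r+\eta$. This gives, for $\z\in\cO_n$,
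\begin{equation}
\label{product}
\e^{-\beta\cH(\z)}\le\e^{c+\tau\Lambda(2\pi r+\eta)}\sum_{g\in\cG_\beta}\,
\prod_{j=1}^{n-1}\e^{-\tau\Lambda\varphi_j-(1-\eta)\beta W(\varphi_j,\psi_j)} .
\end{equation}

Fix $g$. As integration variables take $z_1$ and the chords $z_{j+1}-z_j=2\sin(\varphi_j/2)\,\e^{\ii\alpha_j}$, $1\le j<n$. The area element of the $j$-th chord is $\sin\varphi_j\,\dd\varphi_j\,\dd\alpha_j\le\varphi_j\,\dd\varphi_j\,\dd\alpha_j$. Once $\varphi_1,\dots,\varphi_{n-1}$ are fixed, \eqref{psi} shows that $\psi_j$ is $\alpha_j$ shifted by a constant modulo $2\pi$, so we may replace $\dd\alpha_j$ by $\dd\psi_j$. Now extend the range of each pair $(\varphi_j,\psi_j)$ to $(0,\infty)\times\R$. The integral factorises, and each chord contributes
\begin{equation}
\begin{aligned}
&\kappa\beta\int_0^\infty\varphi\,\dd\varphi\int_\R\dd\psi\,\,\e^{-\tau\Lambda\varphi-(1-\eta)\beta W(\varphi,\psi)}\\
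&\qquad=\frac{\Lambda^{3/2}}{\sqrt{1-\eta}}\int_0^\infty\sqrt{2\pi\varphi}\,\,
\e^{-\tau\Lambda\varphi-(1-\eta)(\Lambda\varphi)^3/24}\,\dd\varphi=q .
\end{aligned}
\end{equation}
The point $z_1$ contributes at most $\kappa\beta|\T|$. Thus \eqref{surface} and \eqref{product} give
\begin{equation}
\e^{\beta\Phi}Z(\cV\cap\cD_\eps(0))\le\kappa\beta|\T|\,\beta^c\,\e^{c+\tau\Lambda(2\pi r+\eta)}\sum_{n\ge1}q^{n-1}.
\end{equation}
The series converges and does not depend on $\beta$. By Lemma~\ref{lem:local},
\[
\limsup_{\beta\to\infty}\frac1{\beta^{1/3}}\log\bigl\{\e^{\beta\Phi}Z(\cV)\bigr\}\le\tau\kappa^{2/3}(2\pi r+\eta).
\]
Let $\eta\downarrow0$ and then $\tau\downarrow\tau^*$. Since $r\kappa^{2/3}=G_\kappa$, we obtain \eqref{UB}.
\end{proof}

\paragraph{Lower bound.}

\begin{proof}
Let $\Pi$ be a Poisson point process on $B_r$ with intensity $\kappa\beta$. The restriction of $\lambda$ to $\{\gamma\subset B_r\}$ is $\e^{\kappa\beta\pi r^2}$ times the law of $\Pi$. Moreover $h(\Pi)\subset B_R$, so $V(\Pi)\le\pi R^2$. Hence
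\begin{equation}
\e^{\beta\Phi}Z(\cV)\ge\mathbb P\bigl(\pi R^2-V(\Pi)\le C\beta^{-2/3}\bigr).
\end{equation}
Let $|y|=R-t$ with $0<t\le R$. The area of $B_1(y)\cap B_r$ is positive and continuous in $t$. For small $t$ this set is a convex lens of thickness $t$ and width of order $\sqrt t$. So its area is at least $c_0t^{3/2}$ for all $t$, with $c_0=c_0(\kappa)>0$. The point $y$ lies outside $h(\Pi)$ only if $\Pi$ misses this set. Therefore
\begin{equation}
\mathbb E\bigl[\pi R^2-V(\Pi)\bigr]\le2\pi R\int_0^\infty\e^{-c_0\kappa\beta t^{3/2}}\,\dd t=C_0\,\beta^{-2/3},
\end{equation}
with $C_0=C_0(\kappa)<\infty$. For $C\ge2C_0$, Markov's inequality gives $\e^{\beta\Phi}Z(\cV)\ge\frac12$ for all $\beta$. This proves \eqref{LB}, and with it Theorem~\ref{thm:main}.
\end{proof}


\appendix

\section{Proof of the isoperimetric lemma}
\label{app}

We must show that under \eqref{range} a halo gains nothing by wrapping around the torus.

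\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Put $w=L/2>2$, represent $\T$ by $[-w,w]^2$, and let $Q=[0,w]^2$. From \eqref{range} we have
\begin{equation}
\label{numbers}
\pi r^2+4w>\pi R^2,\qquad R<0.9\,w,\qquad w^2-\tfrac14\pi R^2>w^2/\pi,
\end{equation}
where the third inequality follows from the second. Call $E\subset Q$ a \emph{down-set} if $(p_1,p_2)\in E$ implies $[0,p_1]\times[0,p_2]\subset E$. There are three steps.

\medskip\noindent
{\bf 1. Symmetrisation.}
Given a compact $A\subset\T$, replace each non-empty vertical section by the centred closed interval of the same length, and then do the same with the horizontal sections. The result $A^*$ is compact, has area $|A|$, is symmetric in both axes, and meets $Q$ in a down-set.

Each section of a halo is a union of thickened sections of the set. Among non-empty compact subsets of a circle with a given length, an interval has the shortest thickenings. Centred intervals are nested. So, for each of the two operations, the halo of the symmetrised set lies in the symmetrised halo. Hence
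\begin{equation}
\label{sym}
h(F^*)\subset h(F)^*,\qquad|h(F^*)|\le\pi R^2 .
\end{equation}

\medskip\noindent
{\bf 2. The halo of $F^*$ does not wrap.}
Let $2a$ and $2b$ be the width and the height of $F^*$. We claim that $a,b<w-1$. Suppose not. Exchanging the axes if necessary, we may assume that $a\ge b$ and $t=w-a\in[0,1]$. We show that $|h(F^*)|>\pi R^2$, which contradicts \eqref{sym}.

\smallskip\noindent
\emph{Case $b\le w-1$.}
Let $f(p)$ be the length of the vertical section of $F^*$ at $p$. For $|\theta|\le1$, the vertical section of $h(F^*)$ at $\theta w=\theta a+\theta t$ has length at least $f(\theta a)+2\sqrt{1-\theta^2t^2}$. Integration over $\theta$ gives
\[
|h(F^*)|\ge\frac wa\,\pi r^2+2w\int_{-1}^1\sqrt{1-\theta^2t^2}\,\dd\theta .
\]
By concavity, $\sqrt{1-\theta^2t^2}\ge(1-t^2)+t^2\sqrt{1-\theta^2}$. Since $w>2$ we have $t(w-t)\le w-1$, and so $w/a\ge1+t^2/(w-1)$. Therefore
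\[
|h(F^*)|\ge(1-t^2)\,\bigl[\pi r^2+4w\bigr]+t^2\,\Bigl[\frac{\pi wr^2}{w-1}+\pi w\Bigr].
\]
The second bracket equals $\pi R^2+\pi(w-R)^2/(w-1)$. By \eqref{numbers}, both brackets exceed $\pi R^2$.

\smallskip\noindent
\emph{Case $b>w-1$.}
Let $d$ be the Euclidean distance to $F^*\cap Q$. For $0<s<1$, the set $E_s=Q\cap\{d\le s\}$ is a down-set contained in $h(F^*)$. By \eqref{numbers} and \eqref{sym}, $|Q\setminus E_s|>w^2/\pi$. The boundary of $E_s$ relative to $Q$ is a monotone curve on which $d=s$. Let $P(s)$ be its length.

For $s<t$ the curve joins $(a+s,0)$ to $(0,b+s)$, so $P(s)\ge(a+b+2s)/\sqrt2$. Since $w+b>2w-1>\frac32w$, we get $\int_0^tP(s)\,\dd s\ge t(w+b)/\sqrt2\ge tw$.

For $s>t$ the curve joins the right side of $Q$ to the left side or to the top. In the first case $P(s)\ge w$. In the second case, four reflected copies of the curve around the corner $(w,w)$ enclose an area of at least $4w^2/\pi$, and the planar isoperimetric inequality again gives $P(s)\ge w$.

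Thus $\int_0^1P(s)\,\dd s\ge w$. By (F2) and \eqref{numbers}, $|h(F^*)|\ge\pi r^2+4w>\pi R^2$.

\medskip\noindent
{\bf 3. Return to $F$.}
By Step 2, $h(F^*)$ is a planar halo and lies in the strip $\{|p_1|\le a+1\}$, where $a+1<w$. By (F1) its area is at least $\pi R^2$. Since $|h(F)^*|\le\pi R^2$, it follows from \eqref{sym} that $h(F)^*$ has no area outside this strip.

Suppose that all vertical sections of $h(F)$ had positive length. Then, for some $b'>0$, the sections of length at least $2b'$ would lie over a set of measure $2a'>2(a+1)$. So $h(F)^*$ would contain $[-a',a']\times[-b',b']$, which we have just excluded. Hence some vertical circle of $\T$ meets $h(F)$ in zero length, and is therefore at distance at least $1$ from $F$. The same argument with the axes exchanged gives such a horizontal circle.

Cut $\T$ along these two circles. Then $F$ becomes a compact planar set of area at least $\pi r^2$ whose planar halo has area at most $\pi R^2$. By (F1), it is a disk of radius $r$.
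\end{proof}


\end{document}
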